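# Fragile-to-strong crossover and non-monotonic decoupling in a kinetically constrained lattice gas: rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interpolated triangular lattice gas of Pan, Garrahan and Chandler crosses over from fragile to strong behavior, and we locate the crossover. Below it, we determine the structural relaxation time and the self-diffusion constant up to constant factors. Their product grows as $1/T$. For a probe followed over any fixed number of relaxation times, we prove that decoupling is non-monotonic, with a maximum that diverges as the crossover temperature is lowered.

---

The relaxation time of a supercooled liquid follows an Arrhenius law if the liquid is strong, and grows faster if it is fragile [1]. Some liquids appear to change class on cooling. Following work on spin chains [2], Pan, Garrahan and Chandler [3] modeled this change by a lattice gas with cooperative moves of rate 1 and noncooperative moves of rate $b$. Their simulations showed a crossover, accompanied by a maximum in the product of the self-diffusion constant $D_s$ and the structural relaxation time $\tau_\alpha$. They predicted that the maximum grows as the crossover temperature $T_{\rm x}$ falls.

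The closest rigorous results concern models without a crossover. Let $q$ be the density of vacancies. Toninelli and Biroli [4] showed that $D_s$ is of order $q^2$ in a noncooperative triangular lattice gas. Ertul and Shapira [5] determined $\ln D_s$ up to a factor $\ln^2q$ for the planar Kob-Andersen model. Shapira [6] found the logarithmic correction to the persistence time of the planar one-spin facilitated model. For a probe in the fragile East model, Blondel and Toninelli [7] placed the product of diffusion constant and relaxation time between $q^2$ and $q^{-\alpha}$, up to constants. These bounds do not decide whether it diverges.

Here we bound $\tau_\alpha$ and $D_s$ for the model of [3], uniformly in $b$. The bounds prove the crossover and give $1/T_{\rm x}\sim\ln\ln(1/b)$. We then prove that a probe decouples at least as fast as $e^{1/T}$ in the fragile regime, but only as $1/T$ in the strong regime. We know of no earlier proof of diverging decoupling in a cooperative model, or of non-monotonic decoupling. This last result concerns a probe observed over a finite number of relaxation times. We do not prove the maximum for $D_s\tau_\alpha$ itself.

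Write a site of the infinite triangular lattice as $x=(x_1,x_2)=x_1e_1+x_2e_2$, where the unit vectors $e_1,e_2$ meet at $60^\circ$. The graph distance is $\|x\|=\max(|x_1|,|x_2|,|x_1+x_2|)$, and $B_r=\{\|x\|\le r\}$. A configuration is its set $V$ of vacancies. Under the equilibrium measure $\mu$, sites are independently vacant with probability $q=e^{-\beta}$, where $\beta=1/T$.

A particle hops to an adjacent vacancy at rate 1 if both mutual neighbors of the two sites are vacant (a *fast* hop). It hops at rate $b$ if exactly one is vacant (a *slow* hop). For a tagged particle with displacement $X_t$, let

$$F_s(t)=\langle e^{ik\cdot X_t}\rangle,\quad k=\pi e_1,\qquad F_s(\tau_\alpha)=1/e,\qquad D_s=\lim_{t\to\infty}\langle|X_t|^2\rangle/4t .$$

The *probe* is that of Jung, Garrahan and Chandler [8], also used in [7]. It jumps across a bond at rate 1 when both ends are vacant, and does not affect the gas.

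Throughout, $T\le T_0$ for a sufficiently small constant $T_0$. The positive constants $c,C$ may change from line to line, but depend on neither $T$ nor $b$. The symbol $\asymp$ means equality up to such constants.

**Theorem 1.** *For all $0\le b\le1$,*

$$c\big(bq^2T+e^{-C\beta^2/q}\big)\le 1/\tau_\alpha\le C\big(bq^2T+e^{-c/q}\big).\tag{1}$$

The first term comes from *dimers*, pairs of adjacent vacancies that move by slow hops. The second comes from large vacant rings that move by fast hops. We treat these two mechanisms in turn, and then exclude faster ones.

A *tracer* will mean a tagged particle, a tagged vacancy, a fixed site or the probe. The configuration seen from a tracer is reversible for $\mu$, conditioned in the first two cases on the state of the origin. We use two kinds of functions of the configuration and the tracer position:

$$\text{coordinates }\ \Phi(V,x)=x+f(V-x),\qquad \text{waves }\ \Phi(V,x)=e^{ik\cdot x}f(V-x).$$

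Here $f$ is bounded and its single-site oscillations are summable. This holds for local functions and for their evolutions over finite times. The Dirichlet form is

$$\mathcal E(\Phi)=\tfrac12\Big\langle\sum \text{rate}\times|\Phi(V',x')-\Phi(V,0)|^2\Big\rangle ,$$

where the sum runs over transitions $(V,0)\to(V',x')$. The tracer is a tagged particle unless stated otherwise.

The increment of a coordinate is half the difference of a forward and a backward martingale, each of variance $2t\mathcal E(\Phi)$ [9]. Doob's inequality therefore gives, for every tracer,

$$\Big\langle\sup_{s\le t}|\Phi(V_s,X_s)-\Phi(V_0,0)|^2\Big\rangle\le Ct\,\mathcal E(\Phi).\tag{2}$$

For a fixed site, (2) applies to any local function of $V$.

**Lemma 1.** *Let $A$ be an event with $\mu(A)\ge0.9$ on which $0$ and $e_1$ are occupied. If every wave satisfies*

$$\mu\big[1_A|\Phi(V,e_1)-\Phi(V,0)|\big]\le\sqrt{\Theta\,\mathcal E(\Phi)},$$

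*then $\tau_\alpha\le25\Theta$.*

*Proof.* Let $\Phi(V,x)$ be the expectation of $e^{ik\cdot X_t}$ when the particle starts from $(V,x)$. This is a wave with $|f|\le1$. The generator is self-adjoint on waves, so $F_s(t)=\int e^{-\lambda t}d\nu$ for a probability measure $\nu$ on $[0,\infty)$. Likewise $\mathcal E(\Phi)=\int\lambda e^{-2\lambda t}d\nu\le1/t$. Set $f=0$ when the origin is vacant. Since $e^{ik\cdot e_1}=-1$,

$$2(1-q)F_s(t)=\mu[f(V)+f(V-e_1)]\le\sqrt{\Theta/t}+0.2 .$$

At $t=25\Theta$ this gives $F_s(t)<1/e$. ∎

We first apply the lemma to dimers, assuming $b>0$. Either vacancy of a dimer can pivot to a mutual neighbor. The pivot is a hop of rate at least $b$, or a trivial exchange of two vacancies. A prescribed sequence of pivots thus acts as a fixed permutation of sites, and preserves $\mu$.

Let $d_w=w+\{(-1,2),(0,2)\}$. Three pivots translate this dimer by $\pm e_1$, and two translate it by $\pm e_2$, without going below its initial and final rows. Starting from $d_0$, the following loop returns the dimer to $d_0$ and carries the content of $0$ to $e_1$. Pivot $(-1,2)$ to $(0,1)$, send the other vacancy around

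$$(0,2)\to(1,1)\to(1,0)\to(0,0)\to(-1,1)\to(-1,2)\to(0,2),\tag{3}$$

and undo the first pivot. The loop permutes only the five sites of $S=\{(0,0),(1,0),(-1,1),(0,1),(1,1)\}$.

Put $r=\lceil4/q\rceil$. For $w\in[0,r]^2$, fix a monotone lattice path $\gamma_w$ from $w$ to $0$, within distance 2 of the straight segment. Suppose $S$ is occupied and $d_w$ is vacant. Move the dimer along $\gamma_w$, perform the loop, and move it back. This leads from $(V,0)$ to $(V,e_1)$.

Let $a(x)$ be the part of $\mathcal E(\Phi)$ due to bonds within distance 10 of $x$. As in [6], apply Cauchy-Schwarz with weights $1+\|x\|$:

$$\mu\big[1_{S\cap V=\emptyset,\ d_w\subset V}\,|\Phi(V,e_1)-\Phi(V,0)|^2\big]\le\frac{C\ln r}{b}\sum_{x\in\gamma_w}(1+\|x\|)\,a(x).$$

A site $x$ lies on at most $Cr^2/(1+\|x\|)$ of the paths. The sum of the right side over $w$ is therefore at most $Cb^{-1}r^2\ln r\,\mathcal E(\Phi)$. With probability at least $1-5q-e^{-8}$, the set $S$ is occupied and some $d_w$ is vacant. Lemma 1 gives $\tau_\alpha\le C\beta/(bq^2)$.

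The second mechanism uses the growing hexagons of Jäckle and Krönig [10]. We move them through percolating good regions, as is done for Kob-Andersen droplets in [5,11]. A *hexagon* is a nonempty set of sites defined by restricting each of $x_1$, $x_2$ and $x_1+x_2$ to a bounded interval.

Consider a vacant segment $(0,0),\dots,(h,0)$. Its upper *flank* is $(0,1),\dots,(h-1,1)$, and its lower flank is $(1,-1),\dots,(h,-1)$. The following operations, and their images under lattice symmetries, use only fast hops and trivial exchanges.

- *Slide.* If $(0,1)$ is vacant, a particle can move $(1,1)\to(1,0)\to(0,1)$. Vacancies can thus be moved freely along a flank.

- *Swap.* Suppose the upper flank contains a vacancy and the lower flank contains three. Then adjacent particles $P,P'$ of the upper flank can be exchanged. After slides and a shift of origin, they sit at $(1,1),(2,1)$, while $(0,1),(1,-1),(2,-1),(3,-1)$ are vacant. Move $P$ along $(1,1)\to(1,0)\to(2,-1)$, and slide $P'$ to $(0,1)$. Move $P$ along $(2,-1)\to(2,0)\to(1,1)$. Slide both one step to the right, and undo the initial slides.

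- *Push and pull.* Suppose the segment is the top side of a hexagon with vacant boundary, and its upper flank contains a vacancy. Slide that vacancy to $(0,1)$, and exchange $(i,1)$ with $(i,0)$ for $i=1,\dots,h-1$. The hexagon has gained a row, and its boundary is again vacant. The same exchanges in reverse order pull a side inward, and need no extra vacancy.

Put $\ell=\lceil100\beta/q\rceil$. Let $\mathbb L\cong\mathbb Z^2$ be the lattice generated by $u=(20\ell,10\ell)$ and $u'=(10\ell,20\ell)$. For $z\in\mathbb L$, define the ring $\Gamma_z=\{x:\|x-z\|=\ell\}$ and the zones $U_z^\pm=z\pm[4\ell,40\ell]^2$. A site on no ring is a *stock* site if both its coordinates are even, and a *helper* site otherwise. Call $z$ *good* if the following hold.

(G1) Every straight segment in $z+B_{100\ell}$ with at least $\ell/4$ helper sites has at least eight vacant helper sites and at least one occupied one.

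(G2) The set $z+[4\ell,6\ell]^2$ contains at least $6\ell$ vacant stock sites.

Each of the $O(\ell^3)$ segments violates (G1) with probability $O(\beta^7q^{25})$. The binomial variable in (G2) has mean at least $100\beta\ell$. Hence $z$ is good with probability tending to one as $q\to0$.

Goodness has bounded range of dependence on $\mathbb L$. By [12], for small $q$ the good points dominate independent site percolation of any prescribed density below one. Two standard facts about percolation at high density then apply [13]:

- The event $I_z$ that $z$ lies in an infinite good cluster has probability at least $0.95$.
- With probability tending to one as $N\to\infty$, such points form $cN$ disjoint side-to-side crossings of an $N\times N$ block of $\mathbb L$.

**Lemma 2.** *Suppose $z$ satisfies (G1) and $\Gamma_z$ is vacant. Then the contents of any two sites of $U_z^+$, or of $U_z^-$, can be exchanged in at most $\ell^C$ fast hops, with everything else restored. Each intermediate state arises from the initial one by a permutation from a fixed list of size $\ell^{C\ell}$.*

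*Proof.* Take $z=0$, and first consider sites $x,x+e_1\in U_0^+$. Enlarge the ring to radius $2\ell$ by pushing its sides in cyclic order. Translate it by $(x_1+\ell,\,x_2-2\ell-2)$ in steps $e_1$ and $e_2$. Each step consists of two pushes and two pulls. Then push the top side once more. Both sites now lie in its upper flank, and neither has been touched.

Every pushed row lies outside all earlier hexagons, so it still has its initial contents. The same holds for the final upper flank. During the enlargement these rows have at least $\ell$ sites and meet no ring. Afterwards they have at least $2\ell-1$ sites, of which at most $\ell+1$ are ring sites. No two stock sites are adjacent, so each row has at least $\ell/4$ helper sites.

Four vacancies per row suffice for all the pushes, and leave three in the final lower flank. Exchange the two sites by a slide or a swap, and reverse the trip. The reversal is allowed because the trip involved only sites of the hexagons. Bonds parallel to $e_2$, and the zone $U_0^-$, are treated symmetrically.

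Join two general sites by an L-shaped path in the zone. Carry the first content to the second site, and then carry the second content back. Meanwhile a straight segment loses at most four vacancies: one for each leg, and the two carried contents. By (G1), at least four remain.

An intermediate permutation is specified by the two sites, the step number, and the $O(\ell)$ vacancies used in the current trip. This gives the size of the list. ∎

**Lemma 3.** *Let $x,y\in U_z^+$ lie on no ring. Every coordinate and every wave satisfies*

$$\mu\big[1_{I_z}1_{x,y\notin V}\,|\Phi(V,x)-\Phi(V,y)|\big]\le e^{C\beta^2/q}\sqrt{\mathcal E(\Phi)} .$$

*Proof.* Let $v$ and $v'\in\{v+u,v+u'\}$ be good, with $\Gamma_v$ vacant. By (G2), choose a set $W\subset U_v^+\cap U_{v'}^-$ of $6\ell$ vacant stock sites. Use $\Gamma_v$ and Lemma 2 to exchange $W$ with $\Gamma_{v'}\subset U_v^+$, site by site. Then use $\Gamma_{v'}$ to exchange $W$ with $\Gamma_v\subset U_{v'}^-$. Condition (G1) holds before each exchange, since helper sites are always restored. This *relay* exchanges the contents of the two rings and changes nothing else. It can also be run backward.

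On $I_z$, choose an infinite self-avoiding good path $z=z_0,z_1,\dots$. Choose it, and the sets $W$, as functions of the non-ring sites. Let $n$ be the first index for which $\Gamma_{z_n}$ is vacant. Ring sites are independent of these choices, so the value $n$ has probability at most $(1-q^{6\ell})^n$. Relay the vacant ring to $z$, exchange $x$ and $y$, and reverse the relays. This leads from $(V,x)$ to $(V,y)$ in at most $(2n+1)\ell^C$ hops.

Fix $n$. Given the non-ring sites, any number of completed relays is a fixed permutation of ring sites. It therefore preserves $\mu$. The operation in progress contributes one of at most $(n+1)^2\ell^{C\ell}$ fixed permutations. By Cauchy-Schwarz along the path, the second moment of the difference, restricted to this value of $n$, is at most $(n+1)^C\ell^{C\ell}\mathcal E(\Phi)$. The first moment is then at most

$$\sum_{n\ge0}(1-q^{6\ell})^{n/2}(n+1)^C\ell^{C\ell}\sqrt{\mathcal E(\Phi)}\le e^{C\beta\ell}\sqrt{\mathcal E(\Phi)}.\qquad∎$$

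Taking $z=-u$, $x=0$ and $y=e_1$, Lemma 1 gives $\tau_\alpha\le e^{C\beta^2/q}$. This completes the left inequality in (1).

For the right inequality we use a version of internal spanning from bootstrap percolation [14]. The *hull* of a set is the smallest hexagon containing it. Define *spanned* hexagons recursively. A single vacancy is spanned, and so is the hull of two spanned hexagons that overlap or are adjacent.

By induction, each lattice line that meets a spanned hexagon contains one of its vacancies. A spanned hexagon of diameter $n$ thus holds at least $n+1$ vacancies. It also contains a dimer if $n\ge1$. The probability $p_n$ that a given site lies in a spanned hexagon of diameter $n$ obeys

$$p_n\le\binom{|B_n|}{n+1}q^{n+1}\le\big(9(n+1)q\big)^{n+1}.$$

Put $R=\lfloor\varepsilon/q\rfloor$, where $\varepsilon\le1/200$ is a constant fixed in the proof of Theorem 3. Then

$$\sum_{n=1}^{4R}n^4p_n\le Cq^2,\qquad\sum_{n=R-1}^{4R}p_n\le C\,5^{-R}.\tag{4}$$

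**Lemma 4.** *Let $V\to V'$ be a fast hop, and let $Q$ be the rhombus formed by its bond and the two mutual neighbors. Put $H^*=H$ if $H\cap Q=\emptyset$, and $H^*=\operatorname{hull}(H\cup Q)$ otherwise. If $H$ is spanned in $V$, then $H^*$ is spanned in $V'$.*

*Proof.* The rhombus is spanned by its three vacancies in both configurations. This settles the case of a single vacancy. Now let $H$ be formed from $H_1$ and $H_2$. By induction, $\operatorname{hull}(H_1^*\cup H_2^*)$ is spanned in $V'$. It equals $H$ or $\operatorname{hull}(H\cup Q)$. In the first case, merge it with $Q$ if they meet. ∎

Since $F_s(t)\ge1-2\Pr(\text{the particle has moved by time }t)$, we have

$$\Pr(\text{some hop involves the origin by time }\tau_\alpha)\ge1/4.\tag{5}$$

Let $d$ be the distance from the origin to the nearest spanned hexagon in $B_{2R}$ with more than one site. Adapting the logarithmic test function of [6], put

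$$g=\big[1-\ln(1+d)/\ln(1+R)\big]_+ .$$

Then $g=1$ just before or just after any hop involving the origin. Also $\mu(g>0)\le100\varepsilon^2$, because $g>0$ requires a dimer in $B_{2R}$. By (2) for a fixed site and (5), $\tau_\alpha\mathcal E(g)\ge c$.

By reversibility, $\mathcal E(g)$ can be computed from the hops that decrease $g$. Such a hop meets a nearest hexagon, whose diameter we call $n$. By (4), the cases $n\ge R-1$ contribute at most $CR^45^{-R}$.

If $n\le R-2$, Lemma 4 shows that the hop is slow. It leaves a dimer within distance $d+n+1$ of the origin, so $g$ falls by at most $(n+1)/[(1+d)\ln R]$. Sum over the nearest site $x$ of the hexagon, over $n$, and over the $O(n^2)$ bonds:

$$\mathcal E(g)\le Cb\sum_{x\in B_R}\frac{\sum_{n=1}^{R}n^4p_n}{(1+\|x\|)^2\ln^2R}+CR^45^{-R}\le C\big(bq^2T+e^{-c/q}\big).$$

This proves Theorem 1. ∎

Self-diffusion has the same two mechanisms, but its dimer term lacks the factor $T$.

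**Theorem 2.** *For all $0\le b\le1$,*

$$c\big(bq^2+e^{-C\beta^2/q}\big)\le D_s\le C\big(bq^2+e^{-c/q}\big).\tag{6}$$

*The mean-squared displacement $M(t)$ of the probe satisfies, for all $t$,*

$$c\,bq^2t\le M(t)\le Cq^2+Ct\big(bq^2+e^{-c/q}\big).\tag{7}$$

*Proof.* For either tracer, let $\Phi_t=x+f_t(V-x)$ be its expected position at time $t$ when it starts from $(V,x)$. The variance of the martingale $\Phi_{t-s}(V_s,X_s)$ gives

$$\langle|X_t|^2\rangle=\langle|f_t|^2\rangle+2\int_0^t\mathcal E(\Phi_s)\,ds.\tag{8}$$

For the lower bounds, it therefore suffices to bound $\mathcal E(\Phi)$ from below for every coordinate.

Let $A=\{0\notin V,\ d_0\subset V\}$. Perform the loop (3), and then translate the dimer by $e_1$. This is a fixed permutation $\sigma$, and the map $V\mapsto\sigma V-e_1$ preserves both $\mu$ and $A$. The terms containing $f$ cancel on average, so

$$\mu(A)=\big|\mu\big[1_A(\Phi(\sigma V,e_1)-\Phi(V,0))\big]\big|\le\sqrt{C\mu(A)\,\mathcal E(\Phi)/b}.$$

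Hence $\mathcal E(\Phi)\ge cbq^2$, as in [4]. For the probe, take instead $A=\{0,e_1\in V\}$. Let the probe jump to $e_1$, and pivot the other vacancy to $2e_1$.

For the second term in (6), let $\omega_z$ be the largest value of $|\Phi(V,x)-\Phi(V,y)|$ over occupied non-ring sites $x,y\in U_z^+$. By (G1), the zones of neighboring good points share such a site. Since $f$ is bounded, $\sum_z\omega_z\ge cN$ along each good crossing of a large $N\times N$ block. Summing over $cN$ disjoint crossings and using Lemma 3 gives

$$cN^2\le\sum_{z\in\text{block}}\mu[1_{I_z}\omega_z]\le CN^2\ell^4e^{C\beta^2/q}\sqrt{\mathcal E(\Phi)} .$$

For the upper bounds we use a cluster test function, as in [5,7]. The *cage* of $x$ is the largest spanned hexagon in $x+B_R$ that contains $x$. It is empty if there is none. Cages have two properties.

(C1) A fast hop or a probe jump leaves the tracer's cage unchanged, unless the old or the new cage has diameter at least $R-1$. Indeed, suppose the old cage $H$ has diameter at most $R-2$. Then $H^*$ has diameter at most $R$ and contains the tracer's new position. By Lemma 4 it lies in the new cage. The reverse inclusion is symmetric. For a probe jump, take $Q$ to be the vacant bond.

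(C2) A hop that meets neither cage and does not move the tracer leaves the cage unchanged. This holds because each cage is then spanned in both configurations.

Let $\Phi(V,x)$ be the centroid of the cage, or $x$ if the cage is empty. In the latter case the tracer can move only by a slow hop. By (4), $\langle|f|^2\rangle\le Cq^2$.

By reversibility, we need only count transitions in which the old cage has the larger diameter $n$. Set $n=0$ for an empty cage. If $\Phi$ changes, it changes by at most $2n+1$, and by (C2) the bond is within distance $n+1$ of the tracer. A slow hop with $n=0$ requires a dimer near the tracer. Using (C1) and (4),

$$\mathcal E(\Phi)\le Cbq^2+Cb\sum_{n=1}^{2R}n^4p_n+CR^45^{-R}\le C\big(bq^2+e^{-c/q}\big).$$

Inequality (2) now gives both upper bounds. ∎

These theorems locate the crossover. Put $\Lambda=\ln(1/b)$ and, for small $b$, define $T_{\rm f}>T_{\rm s}$ by

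$$e^{1/T_{\rm f}}=c\,\Lambda/(\ln\Lambda)^2,\qquad e^{1/T_{\rm s}}=C(1+\Lambda).$$

For $T_{\rm f}\le T\le T_0$ we have $b\le e^{-C\beta^2/q}$, and the gas is fragile. Both $\ln\tau_\alpha$ and $\ln(1/D_s)$ lie between $ce^{1/T}$ and $CT^{-2}e^{1/T}$.

For $T\le T_{\rm s}$, and any $0<b\le1$, we have $e^{-c/q}\le bq^2T$, and the gas is strong:

$$\tau_\alpha\asymp\frac{e^{2/T}}{bT},\qquad D_s\asymp b\,e^{-2/T},\qquad D_s\tau_\alpha\asymp\frac1T .\tag{9}$$

The crossover therefore occurs at $1/T_{\rm x}=\ln\Lambda+O(\ln\ln\Lambda)$.

Equation (9) also shows that the Stokes-Einstein relation is not restored below the crossover. For $b=1$, Ref. [15] fitted $\tau_\alpha\sim q^{-2.29}$, and mentioned $q^{-2}$ with logarithmic corrections as an alternative. The alternative is the correct asymptotic law, with exactly one power of the logarithm.

Decoupling in the fragile regime cannot be read from (1) and (6), because their errors are exponentially large. We instead compare the probe's motion directly with structural relaxation. Let

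$$K_m=\frac{M(m\tau_\alpha)}{4m\tau_\alpha}\,\tau_\alpha ,\qquad m\ge1 .$$

This is $\tau_\alpha$ times the probe's diffusion constant measured over $m$ relaxation times. The trajectories in [3] lasted 10 to 100 relaxation times.

**Theorem 3.** *The following hold with constants independent of $m$.*

*(i) If $bq^2\tau_\alpha\le c$, then $K_m\ge c\,e^{1/T}/m$. This applies for $T_{\rm f}\le T\le T_0$, and for all $T\le T_0$ when $b=0$.*

*(ii) For $T\le T_{\rm s}$, $K_m\asymp1/T$.*

*(iii) At $T=T_0$, $K_m\le C$.*

*For fixed $m$ and small $b$, cooling therefore makes $K_m$ rise, fall and rise again, with*

$$K_m(T_{\rm f})\ge\frac{c\,\Lambda}{m(\ln\Lambda)^2},\qquad K_m(T_{\rm s})\le C\ln\Lambda .\tag{10}$$

The idea behind (i) is that fast hops can free a typical particle only by gathering $R$ vacancies in $B_R$. That region normally holds about $3\varepsilon R$. The next lemma shows that vacancies cannot gather, even briefly, unless probes are displaced.

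**Lemma 5.** *There is an absolute constant $C_0$ such that, for all $t>0$ and all radii $R\ge1$,*

$$\Big\langle\max_{s\le t}|V_s\cap B_R|\Big\rangle\le C_0\big(qR^2+M(t)\big).$$

*Proof.* Consider (8) for the probe. We have $f_t=\int_0^te^{sL}j\,ds$, where $j$ is the probe's mean velocity and $L$ is the self-adjoint generator of its environment. By the spectral theorem, $\langle|f_t|^2\rangle$ is nondecreasing in $t$. Hence $M$ is nondecreasing, and for some $s\le t$ the coordinate $\Phi=\Phi_s$ satisfies

$$\langle|f|^2\rangle+2t\,\mathcal E_{\rm probe}(\Phi)\le M(t).\tag{11}$$

We follow this same coordinate along two other tracers. For a fixed site, $\mathcal E_{\rm site}(\Phi)\le\mathcal E_{\rm probe}(\Phi)$. For a tagged vacancy we claim that

$$q\,\mathcal E_{\rm vac}(\Phi)\le C\,\mathcal E_{\rm probe}(\Phi).\tag{12}$$

The factor $q$ removes the conditioning on a vacant origin. Hops of other vacancies already appear in $\mathcal E_{\rm probe}$. If the tagged vacancy moves from $x$ to $y$, the constraint supplies a mutual neighbor $z$ that is vacant both before and after. Write

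$$\Phi(V',y)-\Phi(V,x)=[\Phi(V,z)-\Phi(V,x)]+[\Phi(V',z)-\Phi(V,z)]+[\Phi(V',y)-\Phi(V',z)].$$

The outer terms are probe jumps of rate 1. The middle term is the original hop, seen by a probe at $z$. Squaring and using the invariance of $\mu$ proves (12).

Let $v_s$ be the path of the vacancy that starts at $v$. Define

$$\Delta_x=\sup_{s\le t}|\Phi(V_s,x)-x|,\qquad\Delta'_v=\sup_{s\le t}|\Phi(V_s,v_s)-v| .$$

By (2), (11) and (12), both $\langle\Delta_x^2\rangle$ and $\langle1_{v\in V_0}\Delta_v'^{\,2}\rangle$ are at most $CM(t)$.

If $v_s=x\in B_R$, then $|v|\le R+\Delta_x+\Delta'_v$. Hence, for all $s\le t$ simultaneously,

$$|V_s\cap B_R|\le\#\{x\in B_R:\Delta_x>R\}+\#\{v\in V_0:|v|\le2R+\Delta'_v\}.$$

By Chebyshev's inequality, the first term has mean at most $CM(t)$. By translation invariance, the second has mean at most

$$C\big\langle1_{0\in V_0}(R+\Delta'_0)^2\big\rangle\le C\big(qR^2+M(t)\big).\qquad∎$$

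*Proof of Theorem 3.* A vacant site has a nonempty cage. By (5), with probability at least $1/4$ the cage of the origin is nonempty at some time up to $\tau_\alpha$. This can first happen in three ways.

1. The cage is nonempty initially. By (4), this has probability at most $Cq$.
2. A slow hop creates it. By reversibility, such hops are as frequent as slow hops that empty it. By (C2) and (4), their stationary rate is at most $Cb\big(q^2+\sum_{n=1}^{2R}n^2p_n\big)\le Cbq^2$.
3. A fast hop creates it. By (C1), the new cage has diameter at least $R-1$. At that moment $B_R$ holds at least $R$ vacancies.

Lemma 5 and Markov's inequality give

$$\tfrac14\le Cq+Cbq^2\tau_\alpha+C_0\varepsilon+C_0M(\tau_\alpha)/R .$$

Fix $\varepsilon\le1/(16C_0)$. If $q$ and $bq^2\tau_\alpha$ are small, it follows that $M(\tau_\alpha)\ge c/q$. Since $M$ is nondecreasing, $K_m\ge c/(mq)$. For $T\ge T_{\rm f}$, Theorem 1 gives $bq^2\tau_\alpha\le Cq^2$, so the hypothesis holds there. This proves (i).

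Part (ii) follows from (7) and (9). Part (iii) follows from (7), because (1) bounds $\tau_\alpha$ at $T_0$ uniformly in $b$. ∎

Finally, Theorem 3 can be read in terms of a lengthscale. The root-mean-square distance covered by a probe in one relaxation time is at least of order $e^{1/(2T)}$ in the fragile regime. It drops to order $T^{-1/2}$ across the crossover. By (10), the ratio of the decoupling maximum to the subsequent minimum is at least $c\Lambda/[m(\ln\Lambda)^3]$, which diverges as $T_{\rm x}\to0$. This establishes, for the probe, the growth of the maximum predicted in [3]. Transferring it to $D_s\tau_\alpha$ would require a comparison of the probe with a tagged particle in the fragile regime, and control of the limit $m\to\infty$. Both remain open.

---

[1] C. A. Angell, Science **267**, 1924 (1995).

[2] A. Buhot and J. P. Garrahan, Phys. Rev. E **64**, 021505 (2001).

[3] A. C. Pan, J. P. Garrahan and D. Chandler, arXiv:cond-mat/0501739.

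[4] C. Toninelli and G. Biroli, J. Stat. Phys. **117**, 27 (2004).

[5] A. Ertul and A. Shapira, Electron. Commun. Probab. **26**, no. 3 (2021).

[6] A. Shapira, arXiv:2005.13327.

[7] O. Blondel and C. Toninelli, EPL **107**, 26005 (2014); O. Blondel, arXiv:1306.6500.

[8] Y. J. Jung, J. P. Garrahan and D. Chandler, Phys. Rev. E **69**, 061205 (2004).

[9] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[10] J. Jäckle and A. Krönig, J. Phys. Condens. Matter **6**, 7633 (1994).

[11] C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **92**, 185504 (2004); O. Blondel and C. Toninelli, Ann. Inst. H. Poincaré Probab. Statist. **54**, 2335 (2018); F. Martinelli, A. Shapira and C. Toninelli, arXiv:1904.11078.

[12] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[13] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

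[14] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[15] A. C. Pan, J. P. Garrahan and D. Chandler, arXiv:cond-mat/0410525.
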